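\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,vmargin={2cm,2cm},hmargin={2.25cm,2.25cm}]{geometry}
\usepackage{hyperref}
\parskip \medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bdy}{\partial_E}
\DeclareMathOperator{\MSF}{MSF}

\begin{document}

\title{Independent spanning forests of $\ZZ^d$ need not connect,\\ but they do under multiple mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer a question of Benjamini and Tassion on dependent sprinkling. For $d\geq 3$, the union of two independent ergodic invariant spanning forests of $\ZZ^d$ can be almost surely disconnected, even if both are weakly mixing. It is connected once one of them is $2d$-fold mixing, for instance a factor of i.i.d., although it may then be recurrent. For a deterministic everywhere percolating subgraph, each of the five conclusions of the Benjamini--Tassion theorem can fail under a factor of i.i.d.\ sprinkling. Four of them hold whenever the sprinkling has exponentially small void probabilities.
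\end{abstract}

\section{Introduction}

Throughout the paper $d\geq 3$. Subgraphs of $\ZZ^d$ contain all of its vertices and are identified with their edge sets. A subgraph is \textbf{everywhere percolating} if none of its components is finite. A \textit{percolation} is a random subgraph. It is \textit{stationary} if its law is preserved by translations, and \textit{invariant} if its law is preserved by all automorphisms of $\ZZ^d$. An \textbf{invariant spanning forest} is an invariant percolation that is almost surely acyclic and everywhere percolating. The best known examples are the uniform and minimal spanning forests; see \cite[Chapters 10 and 11]{LP}.

Write $B_n=[-n,n]^d\cap\ZZ^d$ and $B_n^z=z+B_n$. Let $X$ be a deterministic everywhere percolating subgraph, let $\eta$ be a percolation, and put $Y=X\cup\eta$. Confirming a conjecture from \cite{BHS}, Benjamini and Tassion \cite{BT} proved that the following hold when $\eta$ is Bernoulli percolation with any positive parameter.
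\begin{enumerate}[label=(\roman*),nosep]
\item $Y$ is almost surely connected.
\item $p_c(Y)<1$ almost surely.
\item $Y$ almost surely percolates in the half-space $\{x_d\geq 0\}$.
\item For some $L$, $Y$ almost surely percolates in the slab $\ZZ^2\times\{0,\dots,L\}^{d-2}$.
\item For every $p<1$ there is $n$ such that $Y^{(n)}$ stochastically dominates $p$-Bernoulli percolation. Here an edge $\{x,y\}$ belongs to $Y^{(n)}$ if $Y$ connects $2nx$ to $2ny$ inside $B_{2n}^{n(x+y)}$.
\end{enumerate}
They asked \cite[Question 2]{BT} which of these properties survive if $\eta$ is only assumed to be nonempty, ergodic and invariant. They also singled out one case: is the union of two independent ergodic invariant spanning forests of $\ZZ^3$ almost surely connected? The closest earlier result is due to Archer, Nachmias, Shalev and Tang \cite{ANST}. They showed that $Y$ is connected and transient when $\eta$ is the uniform spanning forest or a Bernoulli thinning of it.

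The answer for general forests depends on how well they mix. A stationary percolation is \textit{weakly mixing} if a pair of independent samples is ergodic. It is \textbf{$k$-fold mixing} if for all events $E_1,\dots,E_k$ depending on finitely many edges,
\[
\PP\big((E_1+v_1)\cap\dots\cap(E_k+v_k)\big)\longrightarrow \PP(E_1)\cdots\PP(E_k)\qquad\text{as }\min_{j\neq l}\|v_j-v_l\|_\infty\to\infty,
\]
and \textit{mixing} means $2$-fold mixing. A \textit{factor of i.i.d.} is a translation-equivariant measurable function of i.i.d.\ vertex labels. Such a percolation is $k$-fold mixing for every $k$.

\begin{theorem}\label{thm:forests}
Let $d\geq 3$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item There is a weakly mixing invariant spanning forest of $\ZZ^d$ such that the union of any finite number of independent samples almost surely has infinitely many components.
\item The union of two independent invariant spanning forests is almost surely connected if one of them is $2d$-fold mixing. So is the union of $2d$ independent mixing invariant spanning forests.
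\item There is an invariant spanning forest which is a factor of i.i.d.\ and for which the union of two independent samples is almost surely connected, recurrent, and has $p_c=1$.
\end{enumerate}
\end{theorem}

Part (a) answers the question about forests in the negative. Together with (b), it shows that finitely many samples always suffice under mixing, but not under weak mixing. Part (b) needs neither finite energy nor a rate of mixing. Part (c) shows that the transience of a union of uniform spanning forests does not extend to all factors of i.i.d.

Our second theorem answers the general question, in which $X$ is deterministic. The answer is that none of the five properties survives, even for factors of i.i.d.

\begin{theorem}\label{thm:fixed}
Let $d\geq 3$.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item There are a nonempty invariant percolation $\eta$, which is a factor of i.i.d., and everywhere percolating subgraphs $X_1,X_2$ with the following properties. Almost surely $X_1\cup\eta$ has infinitely many components. Almost surely $X_2\cup\eta$ has $p_c=1$ and does not percolate in $\{x_d\geq0\}$, so that it violates each of \textup{(ii)--(v)}.
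\item Let $\eta$ be any percolation such that, for some $\kappa>0$,
\begin{equation}\label{eq:void}
\PP(\eta\cap F=\emptyset)\leq e^{-\kappa|F|}\qquad\text{for every finite set of edges }F.
\end{equation}
Then there is $c=c(d,\kappa)>0$ such that, for all large $n$ and every everywhere percolating $X$,
\begin{equation}\label{eq:local}
\PP\big(X\cup\eta\text{ connects all vertices of $B_n$ inside }B_{2n}\big)\geq 1-\exp(-cn/\log n).
\end{equation}
Moreover \textup{(i)--(iv)} hold, and so does \textup{(v)} if $\eta$ is finitely dependent.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:void} holds for every nonempty invariant finitely dependent percolation, so these have all five properties. It also holds for every negatively associated percolation with marginals bounded below, such as a thinned uniform spanning forest. Note that \eqref{eq:void} involves no conditional probabilities. The bound \eqref{eq:local} improves the bound $1-C\exp(-c\sqrt n)$ of \cite[Lemma 1.1]{BT} even in the Bernoulli case.

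For actions of $\ZZ^d$, mixing does not imply $3$-fold mixing \cite{Led}. We have not been able to decide whether the higher order in Theorem~\ref{thm:forests}(b) is needed.

\begin{question}
Is the union of two independent mixing invariant spanning forests of $\ZZ^d$ almost surely connected?
\end{question}

\subsection{Stationary subgraphs}
Neither acyclicity nor rotational symmetry plays a role in Theorem~\ref{thm:forests}(b). Call a percolation \textit{nondegenerate} if it contains each edge with positive probability. We will prove the following statement.

\begin{theorem}\label{thm:mixing}
Let $X$ be a stationary percolation on $\ZZ^d$ that is almost surely everywhere percolating. Let $\eta$ be independent of $X$, and suppose that either
\begin{enumerate}[label=\textup{(\Alph*)},nosep]
\item $\eta$ is stationary, nondegenerate and $2d$-fold mixing, or
\item $\eta=\eta_1\cup\dots\cup\eta_{2d-1}$, where the $\eta_j$ are independent, stationary, nondegenerate and mixing.
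\end{enumerate}
Then $X\cup\eta$ is almost surely connected.
\end{theorem}

By Theorem~\ref{thm:fixed}(a), the stationarity of $X$ cannot be dropped. The proof uses polynomial growth, but under a stronger mixing assumption amenability is enough. Recall that a process indexed by an amenable group has \textit{completely positive entropy} if each of its nontrivial finite-valued factors has positive entropy. Factors of i.i.d.\ have this property.

\begin{theorem}\label{thm:amenable}
Let $X$ and $\eta$ be independent $\Gamma$-invariant percolations on a Cayley graph of an infinite finitely generated amenable group $\Gamma$. Suppose that $X$ is almost surely everywhere percolating, and that $\eta$ is nondegenerate and has completely positive entropy. Then $X\cup\eta$ is almost surely connected.
\end{theorem}

On nonamenable Cayley graphs the conclusion fails already for sparse Bernoulli $\eta$, with $X$ the wired uniform spanning forest \cite[Section 13]{BLPS}.

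\subsection{Organization}
In Section~\ref{sec:forests} we construct the two forests in Theorem~\ref{thm:forests} and derive the rest of that theorem from Theorem~\ref{thm:mixing}. Theorems~\ref{thm:mixing} and~\ref{thm:amenable} are proved in Section~\ref{sec:mixing}, and Theorem~\ref{thm:fixed} in Section~\ref{sec:fixed}.

\section{Proof of Theorem \ref{thm:forests} given Theorem \ref{thm:mixing}}\label{sec:forests}

We first fix some notation. The unit vectors are $\vec e_1,\dots,\vec e_d$. For $K\subset\ZZ^d$ we write $E(K)$ for the set of edges with both endpoints in $K$, and $\bdy K$ for the set of edges with exactly one endpoint in $K$. The sphere $\partial B_n=B_n\setminus B_{n-1}$ induces a connected graph. The \textbf{layer} $\Pi(i,t)$ is the set of edges $\{x,x+\vec e_i\}$ with $x_i=t$. The layers partition the edges of $\ZZ^d$. Unless stated otherwise, the constants $c,C>0$ depend only on $d$.

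An invariant spanning forest is nonempty, and the automorphisms of $\ZZ^d$ act transitively on edges. Such a forest is therefore nondegenerate, and part (b) of Theorem~\ref{thm:forests} is a special case of Theorem~\ref{thm:mixing}.

For parts (a) and (c) we will construct a suitable everywhere percolating subgraph $H$ and then pass to its free minimal spanning forest $\MSF(H)$. To define the latter, give the edges independent uniform labels and delete each edge of $H$ that has the largest label in some cycle of $H$. The result is acyclic. It is also everywhere percolating, because for every finite nonempty $K$ the edge of $H\cap\bdy K$ with the smallest label is retained.

\subsection{Proof of part (a)}

We make a positive density of straight lines into components of the forest. The lines are chosen much as in Bernoulli line percolation \cite{HS}, with a modification that keeps them disjoint.

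For $1\leq j\leq d$ and $t\in\ZZ$, let $U_{j,t}$ be uniform on $[0,1]$ and let $\ell_{j,t}$ be uniform on $\{1,\dots,d\}\setminus\{j\}$, all independent. Say that $(j,t)$ is \textit{active} if $U_{j,t}>\max\{U_{j,t-1},U_{j,t+1}\}$. Thus $(j,t)$ and $(j,t+1)$ are never both active. The line $\{x: x_j=t_j\text{ for all }j\neq i\}$ in direction $i$ is \textit{special} if, for every $j\neq i$, the pair $(j,t_j)$ is active and $\ell_{j,t_j}=i$. Let $S$ be the union of the special lines.

\begin{claim}\label{cl:lines}
The special lines are pairwise disjoint, and the graph induced on $\ZZ^d\setminus S$ has no finite component.
\end{claim}

\begin{proof}
Suppose that special lines in directions $i\neq i'$ meet at $x$. As $d\geq3$ we may choose $j\notin\{i,i'\}$, and then $i=\ell_{j,x_j}=i'$, a contradiction.

Call the $j$-th coordinate of $x$ inactive if $(j,x_j)$ is not active. A vertex of $S$ has at most one inactive coordinate. If $x$ has at least two, then varying a third coordinate gives an infinite line through $x$ that avoids $S$. If $x$ has exactly one, then changing another coordinate by $1$ gives a neighbour with two. Finally, suppose that $x\notin S$ has none. Then the only inactive coordinate of $x+\vec e_1$ is the first. A special line through $x+\vec e_1$ would have direction $1$ and so would contain $x$. Hence $x+\vec e_1\notin S$, and we are back in the previous case.
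\end{proof}

Let $H$ consist of the edges of the special lines together with $E(\ZZ^d\setminus S)$. By Claim~\ref{cl:lines}, $\MSF(H)$ is a spanning forest with infinite trees, and each special line is one of its components. Automorphisms of $\ZZ^d$ permute the hyperplanes $\{x_j=t\}$ and the directions in a way that respects the construction, so the forest is invariant.

Translation by $(1,\dots,1)$ acts on all the variables used, including the edge labels, as a Bernoulli shift. The same is true for any finite number $k$ of independent samples. These samples are therefore jointly ergodic, and in particular the forest is weakly mixing. A given line is special in all $k$ samples with probability $(3(d-1))^{-k(d-1)}>0$. By the ergodic theorem, almost surely infinitely many diagonal translates of the first coordinate axis are special in all $k$ samples. Each of them is a component of the union. \qed

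\subsection{Proof of part (c)}

This time the two samples will share extremely long tubes with closed sides. Multiscale constructions of invariant percolations with $p_c=1$ appear in \cite{BHS,HM}. Put $L_0=1$, and for $k\geq1$ put
\[
\delta_k=2^{-k}L_{k-1}^{-d},\qquad w_k=\delta_k^{-2},\qquad L_k=\lceil\exp(w_k^d)\rceil .
\]
All of the following choices are independent. For each $k\geq1$, each vertex $z$ is the centre of a \textit{bundle} of level $k$ with probability $L_k^{-d}$. The \textit{cube} of this bundle is $Q=B^z_{2L_k}$, and we set $Q^+=B^z_{2L_k+1}$. The bundle chooses a uniform direction $i$, and selects each layer $\Pi(j,t)$ with $j\neq i$ with probability $\delta_k$. Its \textit{wall edges} are the edges of $E(Q)$ in the selected layers.

The bundle is \textit{retained} if $Q^+$ meets the cube of no other bundle of level $k$, and $E(Q^+)$ contains no wall edge of any bundle of higher level. Let $H$ be obtained from $\ZZ^d$ by deleting the wall edges of all retained bundles. It is invariant and a factor of i.i.d.

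\begin{claim}\label{cl:Hconnected}
The graph $H$ is connected.
\end{claim}

\begin{proof}
We show by induction on $k$ that $H$ connects the endpoints of every wall edge of a retained bundle of level $k$. From both endpoints, walk in the direction of the bundle until reaching $Q^+\setminus Q$, and join the two walks inside this sphere. The resulting path lies in $Q^+$ and uses no wall edge of this bundle. Since the bundle is retained, the path uses no wall edge of any other bundle of level at least $k$. So each of its edges either lies in $H$ or is a wall edge of a retained bundle of lower level.
\end{proof}

\begin{claim}\label{cl:tube}
Let $H'$ be an independent copy of $H$. For all large $k$, with probability at least $c$ the graph $H\cup H'$ has $L_k$ disjoint cutsets separating $0$ from infinity, each of size at most $b_k=2(2w_k)^{d-1}$.
\end{claim}

\begin{proof}
Consider the event that $B_{6L_k}$ contains exactly one centre of level $k$, that this centre lies in $B_{L_k}$, and that its bundle has direction $1$. Its probability tends to a positive limit. Suppose that it occurs in both copies. Each layer $\Pi(j,t)$ with $j\neq1$ is then selected by both bundles with probability $\delta_k^2=1/w_k$, independently. So with conditional probability at least $(1-e^{-1})^{2(d-1)}$ there are integers $t_j^-\in[-w_k,0)$ and $t_j^+\in[0,w_k)$, for $2\leq j\leq d$, such that both bundles select all the layers $\Pi(j,t_j^\pm)$.

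A given edge is a wall edge of level $l$ with probability at most $5^d\delta_l$. The probability that $E(B_{4L_k})$ contains a wall edge of level higher than $k$ in either copy is thus at most $CL_k^d\sum_{l>k}\delta_l\leq C2^{-k}$. If there is no such edge, both bundles are retained.

Hence, with probability at least $c$, we have two retained bundles whose cubes contain $B_{L_k}$ and which select all the layers $\Pi(j,t_j^\pm)$. For $0\leq m<L_k$ let
\[
T_m=\{x:|x_1|\leq m\text{ and }t_j^-<x_j\leq t_j^+\text{ for }2\leq j\leq d\}.
\]
This set contains $0$, and every edge of $\bdy T_m$ in a direction other than $1$ is absent from $H\cup H'$. The remaining edges of $\bdy T_m$ number at most $b_k$, and they form disjoint sets for different $m$.
\end{proof}

By Fatou's lemma, with probability at least $c$ the event in Claim~\ref{cl:tube} occurs for infinitely many $k$. In that case $H\cup H'$ is recurrent by the Nash-Williams criterion \cite[Section 2.5]{LP}, since $L_k/b_k\to\infty$. Also, for every $p<1$, the probability that $0$ lies in an infinite cluster of $p$-Bernoulli percolation on $H\cup H'$ is at most
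\[
\big(1-(1-p)^{b_k}\big)^{L_k}
\]
for each such $k$, and this tends to $0$. The graph $H\cup H'$ is connected, so recurrence and $p_c=1$ are translation-invariant events. By ergodicity they have probability one.

Now $\MSF(H)$ is an invariant spanning forest and a factor of i.i.d. The union of two independent samples is connected by part (b). As a subgraph of $H\cup H'$, it is recurrent and has $p_c=1$. \qed

\section{Proofs of Theorems \ref{thm:mixing} and \ref{thm:amenable}}\label{sec:mixing}

As in \cite{BK} and \cite{BT}, both proofs rest on the fact that the number of infinite components meeting a finite set is at most the size of its boundary. So after contracting the components of $X$, a large box becomes a graph with far more edges than vertices. In $\ZZ^d$ the excess is polynomial, which forces almost every edge to lie on a cycle of bounded length. This is why a fixed order of mixing is enough.

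\subsection{Proof of Theorem \ref{thm:mixing}}

Fix a direction $i$ and write $f_v=\{v,v+\vec e_i\}$. Given $L$ and $n$, let $V_n=L\ZZ^d\cap B_{n-1}$. Say that $v\in V_n$ is \textbf{covered} if there are distinct $v_1,\dots,v_m\in V_n\setminus\{v\}$, with $0\leq m\leq 2d-1$, such that the endpoints of $f_v$ are connected in $X\cup\{f_{v_1},\dots,f_{v_m}\}$. This notion depends only on $X$. The next lemma uses the girth argument behind graph spanners \cite{ADDJS}.

\begin{lemma}\label{lem:cycles}
If $X$ is everywhere percolating, then at most $Cn^{d-1/d}$ points of $V_n$ are not covered.
\end{lemma}

\begin{proof}
Form a multigraph whose vertices are the components of $X$ meeting $B_n$. Each of them meets $\partial B_n$, so their number $N$ is at most $Cn^{d-1}$. For each uncovered $v$, put an edge between the components containing the two endpoints of $f_v$. If this multigraph had a cycle of length at most $2d$, including a loop or a double edge, then the corresponding points would be covered. So it is a simple graph of girth greater than $2d$.

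Such a graph has at most $N(1+N^{1/d})$ edges. Otherwise it would have a subgraph of minimum degree greater than $1+N^{1/d}$. In that subgraph more than $N$ non-backtracking paths of length $d$ start at any given vertex, and by the girth condition they all end at different vertices, which is impossible. Since $(d-1)(1+1/d)=d-1/d$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mixing}]
Let $A_v$ be the event that $X\cup\eta$ does not connect the endpoints of $f_v$. As the direction $i$ is arbitrary, it suffices by stationarity to show that $\PP(A_0)=0$. Let $A_v^r\supset A_v$ be the event that $X\cup\eta$ does not connect these endpoints inside $B_r^v$. Fix $\delta>0$ and choose $r$ such that $\PP(A_0^r\setminus A_0)\leq\delta$.

Put $q=\PP(f_0\in\eta)^{2d-1}$ in case (A) and $q=\prod_j\PP(f_0\in\eta_j)$ in case (B). Then $q>0$, and $q$ does not depend on $\delta$. We claim that there is $L$ with the following property. For every event $\cE$ determined by $\eta\cap E(B_r)$, every $m\leq2d-1$ and all distinct $v,v_1,\dots,v_m\in L\ZZ^d$,
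\begin{equation}\label{eq:mix}
\PP\big((\cE+v)\cap\{f_{v_1},\dots,f_{v_m}\in\eta\}\big)\geq q\,\PP(\cE)-\delta .
\end{equation}
There are only finitely many such events $\cE$, so in case (A) this follows from $2d$-fold mixing. In case (B), we bound the left side from below by requiring that $f_{v_j}\in\eta_j$ for each $j\leq m$. We then split $\cE$ according to the values of all the sets $\eta_j\cap E(B_r)$. By independence each term is a product over $j$, and we apply mixing to each factor. This proves \eqref{eq:mix}.

Now condition on $X$. The law of $\eta$ is unchanged, and $A_v^r$ becomes an event of the form $\cE+v$. Suppose that $v\in V_n$ is covered, choose $v_1,\dots,v_m$ as in the definition, and let $D_v=\{f_{v_1},\dots,f_{v_m}\in\eta\}$. On $D_v$ the endpoints of $f_v$ are connected in $X\cup\eta$. Therefore $A_v^r\cap D_v\subset A_v^r\setminus A_v$. By \eqref{eq:mix}, every $v\in V_n$ satisfies
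\[
q\,\PP(A_v^r\mid X)\leq\PP(A_v^r\setminus A_v\mid X)+\delta+\mathbf 1\{v\text{ is not covered}\}.
\]
Take expectations and average over $v\in V_n$. Stationarity and Lemma~\ref{lem:cycles} give
\[
q\,\PP(A_0)\leq q\,\PP(A_0^r)\leq 2\delta+\frac{Cn^{d-1/d}}{|V_n|}.
\]
For fixed $L$ the size of $V_n$ is of order $n^d$. Letting $n\to\infty$ and then $\delta\to0$ gives $\PP(A_0)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:amenable}}

Fix a generator $s$. For $g\in\Gamma$ let $f_g=\{g,gs\}$, and let $\xi_g$ be the indicator of $f_g\in\eta$. We write $\mathsf H$ for Shannon entropy and $o$ for the identity of $\Gamma$. Since $\eta$ has completely positive entropy, the theorem of Rudolph and Weiss \cite[Theorem 2.3]{RW} gives, for every $\eps>0$, a number $R$ such that
\begin{equation}\label{eq:RW}
\mathsf H\big((\xi_g)_{g\in T}\big)\geq|T|\,\big(\mathsf H(\xi_o)-\eps\big)
\end{equation}
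for every finite $T\subset\Gamma$ whose points are at pairwise distances greater than $R$.

Colour the components of $X\cup\eta$ red or blue by independent fair coins. Let $\sigma_g$ be the indicator that the endpoints of $f_g$ have different colours. Then $\sigma_g\xi_g=0$, and the law of $(\sigma_g,\xi_g)$ does not depend on $g$.

Let $B\subset\Gamma$ be finite, and let $T$ be a maximal subset of $\{g\in B:gs\in B\}$ with pairwise distances greater than $R$. Then $|T|\geq c_R(|B|-|\bdy B|)$ for some $c_R>0$ that does not depend on $B$. At most $|\bdy B|$ components of $X$ meet $B$, and each is monochromatic. So, given $X$, the vector $\sigma_T=(\sigma_g)_{g\in T}$ takes at most $2^{|\bdy B|}$ values. Since $\xi_T=(\xi_g)_{g\in T}$ is independent of $X$,
\[
\mathsf H(\xi_T)=\mathsf H(\xi_T\mid X)\leq\mathsf H(\sigma_T\mid X)+\mathsf H(\xi_T\mid\sigma_T)\leq|\bdy B|\log2+|T|\,\mathsf H(\xi_o\mid\sigma_o).
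\]
Compare this with \eqref{eq:RW}, let $B$ run along a F\o lner sequence, and then let $\eps\to0$. We get $\mathsf H(\xi_o\mid\sigma_o)\geq\mathsf H(\xi_o)$, so $\xi_o$ and $\sigma_o$ are independent. Their product vanishes and $\PP(\xi_o=1)>0$, so $\sigma_o=0$ almost surely. Thus the endpoints of $f_o$ are almost surely connected. As $s$ was arbitrary, $X\cup\eta$ is almost surely connected. \qed

\section{Proof of Theorem \ref{thm:fixed}}\label{sec:fixed}

\subsection{Proof of part (a)}

For $k\geq1$ and an edge $\{z,z+\vec e_i\}$, the \textit{sheet} of level $k$ centred at this edge is the set of edges $\{x,x+\vec e_i\}$ with $x_i=z_i$ and $\|x-z\|_\infty\leq2^k$. Mark each sheet of level $k$ independently with probability
\[
q_k=(2k)^{-2}\,(2^{k+1}+1)^{-(d-1)},
\]
and let $\eta$ be the set of edges that lie in no marked sheet. This is an invariant factor of i.i.d. A given edge is missing with probability at most $\sum_k(2k)^{-2}<1/2$, so $\eta$ is almost surely nonempty by ergodicity. Every sheet lies in a single layer, so the restrictions of $\eta$ to different layers are independent.

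\begin{claim}\label{cl:sheets}
If $R\geq2$ and $W\subset E(B_R)$ is contained in at most $2d$ layers, then $\PP(\eta\cap W=\emptyset)\geq c(\log R)^{-4d}$.
\end{claim}

\begin{proof}
Choose $k$ with $2^{k-2}<R\leq2^{k-1}$. The part of $W$ in $\Pi(i,t)$ is contained in every sheet of level $k$ centred at an edge $\{z,z+\vec e_i\}$ with $z_i=t$ and $|z_j|\leq2^{k-1}$ for $j\neq i$. There are $(2^k+1)^{d-1}$ such sheets, so one of them is marked with probability at least $ck^{-2}$. Now multiply over the layers.
\end{proof}

\paragraph{The graph $X_2$.}
Let $X_2$ consist of all edges lying within a sphere $\partial B_r$, together with the edges $\{-r\vec e_d,-(r+1)\vec e_d\}$ for $r\geq0$. It is connected, and hence everywhere percolating.

The set $\bdy B_r$ lies in the $2d$ layers $\Pi(j,r)$ and $\Pi(j,-r-1)$, $1\leq j\leq d$, and different values of $r$ use different layers. By Claim~\ref{cl:sheets} and the second Borel--Cantelli lemma, almost surely $\eta\cap\bdy B_r=\emptyset$ for infinitely many $r$. For each such $r$, the only edge of $Y=X_2\cup\eta$ leaving $B_r$ is $\{-r\vec e_d,-(r+1)\vec e_d\}$. So $p_c(Y)=1$, and $Y$ does not percolate in $\{x_d\geq0\}$ or in any slab contained in it. Property (v) fails as well. Indeed, for $p$ close to $1$ it would give $Y^{(n)}$ an infinite path in $\{x_d\geq1\}$, and hence give $Y$ one in $\{x_d\geq0\}$.

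\paragraph{The graph $X_1$.}
To disconnect the union we need an infinite surface that is crossed by neither $X_1$ nor $\eta$. We let $X_1$ avoid a rapidly branching tree of surfaces, so that $\eta$ is bound to avoid some branch.

Let $n_0=N_0=0$, and for $k\geq1$ let $n_k=2^k(n_{k-1}+1)$ and $N_k=N_{k-1}+n_k$. Note that $\log N_{k+1}\leq Ck^2$. The \textit{nodes} of generation $k$ are the pairs $(k,j)$ with $1\leq j\leq n_k$. Split them into $n_{k-1}+1$ consecutive groups of size $2^k$. For $j\leq n_{k-1}$, the nodes in the $j$-th group are the \textit{children} of $(k-1,j)$. The nodes in the last group have no parent and are called \textit{roots}. For a node $\alpha=(k,j)$ put
\[
a(\alpha)=N_{k-1}+j,\qquad b(\alpha)=N_k+1-j .
\]
Both functions are injective and map generation $k$ onto the integers in $(N_{k-1},N_k]$. Within a generation, $a$ increases and $b$ decreases. Let $a^+(\alpha)$ be the value of $a$ at the last child of $\alpha$. Let $b^-(\alpha)$ be the value of $b$ at the parent of $\alpha$, or $0$ if $\alpha$ is a root.

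Write $\rho(x)=\max_{j<d}|x_j|$. The \textit{cap} of $\alpha$ is the set of edges $\{x,x+\vec e_d\}$ with
\[
x_d=a(\alpha)\quad\text{and}\quad b^-(\alpha)\leq\rho(x)<b(\alpha).
\]
The \textit{side} of $\alpha$ is the set of edges $\{x,y\}$ with
\[
\rho(x)=b(\alpha)-1,\quad\rho(y)=b(\alpha)\quad\text{and}\quad a(\alpha)<x_d\leq a^+(\alpha).
\]
Let $W(\alpha)$ be the union of the cap and the side, and let $X_1$ be the set of edges that lie in no $W(\alpha)$.

\begin{claim}\label{cl:X1}
The graph $X_1$ is everywhere percolating.
\end{claim}

\begin{proof}
Given $x$, choose a neighbour $y$ with $\rho(y)=\rho(x)+1$. We show that $\{x,x+\vec e_d\}$ or $\{x,y\}$ lies in $X_1$. Either step increases $x_d+\rho(x)$, so this yields an infinite path from every vertex.

If neither edge lies in $X_1$, then the first is in the cap of some node $\alpha$ and the second is in the side of some node $\beta$. Therefore
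\[
a(\beta)<a(\alpha)\leq a^+(\beta)\qquad\text{and}\qquad b^-(\alpha)<b(\beta)\leq b(\alpha).
\]
The first pair of inequalities leaves two possibilities. If $\alpha$ comes after $\beta$ in the same generation, then $b(\alpha)<b(\beta)$. Otherwise $\alpha$ is a child of $\beta$ or of an earlier node in the generation of $\beta$, and then $b^-(\alpha)\geq b(\beta)$. Both possibilities contradict the second pair of inequalities.
\end{proof}

Call $\alpha$ \textit{clear} if $\eta\cap W(\alpha)=\emptyset$. If $\alpha$ has generation $k$, then $W(\alpha)\subset E(B_{N_{k+1}})$. Moreover $W(\alpha)$ lies in the layers $\Pi(d,a(\alpha))$, $\Pi(j,b(\alpha)-1)$ and $\Pi(j,-b(\alpha))$ with $j<d$, and no other node uses these layers. By Claim~\ref{cl:sheets}, the nodes of generation $k$ are therefore clear independently, each with probability at least $ck^{-8d}$. The probability that some group in generation $k$ has no clear node is at most
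\[
(n_{k-1}+1)\exp(-c2^kk^{-8d})\leq\exp(Ck^2-c2^kk^{-8d}),
\]
which is summable. So almost surely, for every large $k$, there is a sequence of clear nodes $\alpha_0,\alpha_1,\dots$ in which $\alpha_0$ is a root of generation $k$ and each $\alpha_{m+1}$ is a child of $\alpha_m$. Put
\[
S_k=\bigcup_{m\geq0}\{x: x_d>a(\alpha_m)\text{ and }\rho(x)<b(\alpha_m)\}.
\]
Both $a$ and $b$ increase along the sequence. At heights $a(\alpha_m)<x_d\leq a(\alpha_{m+1})$, the set $S_k$ is thus given by $\rho(x)<b(\alpha_m)$. It follows that every edge of $\bdy S_k$ in direction $d$ lies in the cap of some $\alpha_m$, and every other edge of $\bdy S_k$ lies in the side of some $\alpha_m$. Hence $\bdy S_k$ is disjoint from $X_1\cup\eta$.

So, for every large $k$, the graph $X_1\cup\eta$ has a component contained in $\{x_d>N_{k-1}\}$. In particular it has infinitely many components. \qed

\subsection{Proof of part (b)}

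The proof in \cite{BT} exposes the sprinkling in several rounds, and \cite{ANST} extends it by using disjoint annuli for the different rounds. Under \eqref{eq:void} alone we know nothing about later rounds given earlier ones, so we use a single union bound over cuts. We need the following theorem of Karger and Stein \cite{KS}. If a multigraph has $N$ vertices and all of its cuts have at least $k\geq1$ edges, then for each integer $j\geq1$ it has at most $N^{2j}$ cuts with at most $jk$ edges.

Let $n$ be large, and put $J=\lceil d\log_2(4n+1)\rceil$ and $k=\lfloor n/(2J)\rfloor$. Let $G$ be the multigraph obtained from $B_{2n}$ by contracting each component of $X\cap E(B_{2n})$ and deleting loops. If two $k$-edge-connected induced subgraphs of $G$ share a vertex, then their union is $k$-edge-connected. So the maximal ones, with single vertices allowed, partition the vertices of $G$. We call them \textbf{blocks} and also view them as subsets of $B_{2n}$. Blocks and the following claim are standard in cut sparsification \cite{BenK}.

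\begin{claim}\label{cl:blocks}
Among any $m\geq1$ blocks, at most $(k-1)(m-1)$ edges join two different blocks.
\end{claim}

\begin{proof}
If $m\geq2$, then by maximality the subgraph induced on the union of the $m$ blocks has a cut with at most $k-1$ edges. This cut cannot split a block, so it divides the blocks into two nonempty families. Apply induction to each family.
\end{proof}

\begin{lemma}\label{lem:oneblock}
If $X$ is everywhere percolating, then $B_n$ is contained in a single block.
\end{lemma}

\begin{proof}
Let $M(r)$ be the number of blocks meeting $B_r$. Every component of $X\cap E(B_{2n})$ reaches $\partial B_{2n}$. So a block that meets $B_r$ also meets $\partial B_s$ for every $r<s\leq2n$. The sphere $\partial B_s$ is connected, and hence at least $M(r)-1$ of its edges join different blocks. Summing over $r<s\leq r+2k$ and using Claim~\ref{cl:blocks}, we obtain
\[
2k\,(M(r)-1)\leq(k-1)\,(M(r+2k)-1)\qquad\text{whenever }r+2k\leq2n.
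\]
Thus $M(r)-1$ at least doubles when $r$ grows by $2k$. Since $2kJ\leq n$, if $M(n)\geq2$ then $M(2n)>2^J\geq|B_{2n}|$, which is impossible.
\end{proof}

Let $\cC$ be the family of cuts of the block containing $B_n$, viewed as subsets of $E(B_{2n})$. It is deterministic. If $\eta$ meets every member of $\cC$, then $X\cup\eta$ connects all vertices of $B_n$ inside $B_{2n}$. Group the cuts $F$ according to the integer $j\geq1$ with $jk\leq|F|<(j+1)k$. As $k$ is of order $n/\log n$, the Karger--Stein bound gives, for all $n$ large in terms of $d$ and $\kappa$,
\begin{equation}\label{eq:cuts}
\sum_{F\in\cC}e^{-\kappa|F|}\leq\sum_{j\geq1}(4n+1)^{2d(j+1)}e^{-\kappa jk}\leq e^{-\kappa k/2}=:\theta .
\end{equation}
Together with \eqref{eq:void} this proves \eqref{eq:local}, and letting $n\to\infty$ proves (i).

We turn to (ii)--(iv). For $z\in\ZZ^d$, let $\cC_z$ be the corresponding family of cuts for the box $B_{2n}^{nz}$. Let $\omega$ be an independent $p$-Bernoulli percolation, where $p<1$ is so close to $1$ that $\PP(E(B_{2n})\not\subset\omega)\leq\theta$. Call $z$ \textit{bad} if $\eta$ misses some member of $\cC_z$ or if $E(B_{2n}^{nz})\not\subset\omega$. Otherwise call it \textit{good}.

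Suppose that the points of a finite set $S$ are at pairwise $\ell^\infty$-distances at least $5$, so that their boxes are disjoint. Applying \eqref{eq:void} to the union of one cut from each box, and then \eqref{eq:cuts}, we get
\[
\PP(\eta\text{ misses a member of $\cC_z$ for every }z\in S)\leq\prod_{z\in S}\sum_{F\in\cC_z}e^{-\kappa|F|}\leq\theta^{|S|}.
\]
Since $\omega$ is independent of $\eta$, all points of $S$ are bad with probability at most $(2\theta)^{|S|}$. It follows that any given $\ell$ points of $\ZZ^d$ are all bad with probability at most $(2\theta)^{\ell/5^d}$. Fix $n$ so large that $(2\theta)^{1/5^d}\leq1/16$.

Consider the quadrant $\{z: z_1,z_2\geq2,\ z_3=\dots=z_d=2\}$, and suppose that it contains no infinite path of good points. Then, for every $m$, its $m\times m$ corner square is cut off from infinity by a path of bad points that joins the two sides of the quadrant, with diagonal steps allowed. This path has some length $\ell\geq m$ and starts within distance $\ell$ of the corner. Such a path exists with probability at most $\sum_{\ell\geq m}C\ell\,8^\ell16^{-\ell}$, which tends to $0$ as $m\to\infty$. So the quadrant almost surely contains an infinite good path.

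The boxes $B_n^{nz}$ of consecutive points on this path overlap. Hence $(X\cup\eta)\cap\omega$ almost surely percolates in $\ZZ^2\times\{0,\dots,4n\}^{d-2}$. This proves (ii), (iii) and (iv).

Finally, suppose that $\eta$ is finitely dependent. For all large $n$, the process $Y^{(n)}$ is finitely dependent with a range that does not depend on $n$. By \eqref{eq:local} applied to translates of $X$ and $\eta$, its marginals tend to $1$ uniformly. The theorem of Liggett, Schonmann and Stacey \cite{LSS} states that a finitely dependent percolation of given range dominates $p$-Bernoulli percolation once its marginals are close enough to $1$. This proves (v). \qed

\end{document}
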